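\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lf}{L_{\nabla f}}
\newcommand{\Lg}{L_{\nabla g}}
\newcommand{\zd}{z^\dagger}
\newcommand{\xd}{x^\dagger}
\newcommand{\ld}{\lambda^\dagger}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Argmin}{Argmin}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
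\newtheorem{algo}{Algorithm}

\title{Optimal Complexity of a First-Order Augmented Lagrangian Method\\ for Convex Conic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of computing an $\epsilon$-KKT solution of a convex conic program with smooth nonlinear constraints. We first propose an inexact proximal augmented Lagrangian method that needs $\cO(\epsilon^{-1/2})$ evaluations of the problem functions and their derivatives, together with $\cO(\epsilon^{-1})$ proximal steps, cone projections and Jacobian-vector products. The method uses no problem constants, allows an unbounded domain, and requires Lipschitz derivatives only on bounded sets. The best earlier augmented Lagrangian bound for this problem was $\cO(\epsilon^{-1}\log\epsilon^{-1})$ for both counts. We then prove matching lower bounds for all randomized algorithms. For sufficiently small tolerances, the two results determine both costs up to absolute constants, as functions of the Lipschitz constants, the primal and dual radii, and separate tolerances for stationarity and feasibility.
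\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the convex conic program
\begin{equation}\label{eq:P}
F^*=\min\{F(x):=f(x)+P(x):\ g(x)\preceq_\K 0\}.
\end{equation}
Here $P:\R^n\to(-\infty,\infty]$ is proper, closed and convex, $\K\subseteq\R^m$ is a closed convex cone with dual cone $\K^*$, and $u\preceq_\K v$ means $v-u\in\K$. We write $\nabla g$ for the transposed Jacobian of $g$ and $\N_{\K^*}(\lambda)$ for the normal cone of $\K^*$ at $\lambda$. The following assumption is in force throughout.

\begin{ass}\label{ass}
\begin{itemize}
\item[(a)] The operators $\prox_{tP}$, $t>0$, and the projection onto $\K$ can be computed exactly.
\item[(b)] $f$ and $g$ are continuously differentiable on an open set containing $\dom(P)$. On $\dom(P)$, the functions $f$ and $\ip{\lambda}{g}$ are convex for every $\lambda\in\K^*$. The maps $\nabla f$ and $\nabla g$ are Lipschitz continuous on every bounded subset of $\dom(P)$.
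\item[(c)] There is a KKT pair, that is, a pair $(x^*,\lambda^*)\in\dom(P)\times\K^*$ with $0\in\nabla f(x^*)+\partial P(x^*)+\nabla g(x^*)\lambda^*$ and $g(x^*)\in\N_{\K^*}(\lambda^*)$.
\end{itemize}
\end{ass}

The augmented Lagrangian (AL) function of \eqref{eq:P} with penalty parameter $\rho>0$ is
\[
\cL(x,\lambda;\rho)=F(x)+\frac1{2\rho}\Big(\|\Pi_{\K^*}(\lambda+\rho g(x))\|^2-\|\lambda\|^2\Big),
\]
where $\Pi_{\K^*}$ is the projection onto $\K^*$. A \emph{proximal AL step} \cite{Roc76} from a center $c=(c_x,c_\lambda)$ computes
\begin{equation}\label{eq:pal}
x\in\Argmin_u\Big\{\cL(u,c_\lambda;\rho)+\frac1{2\rho}\|u-c_x\|^2\Big\},\qquad \lambda=\Pi_{\K^*}(c_\lambda+\rho g(x)).
\end{equation}
Inexact AL (I-AL) methods carry out such steps approximately, with or without the proximal term. Their goal is an \emph{$\epsilon$-KKT solution}: a pair $(x,\lambda)\in\dom(P)\times\K^*$ such that
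\begin{equation}\label{eq:kkt}
\dist\big(0,\nabla f(x)+\partial P(x)+\nabla g(x)\lambda\big)\le\epsilon,\qquad \dist\big(g(x),\N_{\K^*}(\lambda)\big)\le\epsilon .
\end{equation}

We count two kinds of work. An \emph{evaluation} at $x\in\dom(P)$ returns $f(x)$, $\nabla f(x)$ and $g(x)$, and makes $\nabla g(x)$ available for multiplication. A \emph{basic operation} is one call of $\prox_{tP}$, one projection onto $\K$, or one product of a vector with $\nabla g(x)$ or $\nabla g(x)^T$ at a point already evaluated. An inner iteration of a usual first-order I-AL method costs $\Theta(1)$ of each kind. Our aim is to find the least possible number of each.

\subsection{Related works}

Lan and Monteiro \cite{LM16} obtained an $\cO(\epsilon^{-7/4})$ bound for affine equality constraints. Lu and Zhou \cite{LZ23} treated \eqref{eq:P} with compact $\dom(P)$ and reached $\cO(\epsilon^{-1}\log\epsilon^{-1})$ inner iterations with a proximal I-AL method. They asked whether compactness can be dispensed with and whether the bound can be lowered. Lu and Mei \cite{LuMei} obtained the same bound for unbounded domains and locally Lipschitz derivatives. For affine constraints, Lin and Xu \cite{LX22} reduced the number of gradients of $f$ by separating it from the number of matrix-vector products, with bounds that contain logarithmic factors; see also \cite{BL26}. Recently, Sujanani, Ghadimi and Wolkowicz \cite{SGW26} gave parameter-free I-AL methods with $\cO(\epsilon^{-1})$ inner iterations, for affine equality constraints and compact $\dom(P)$.

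The KKT system is also a monotone inclusion. Anchored methods for Lipschitz monotone inclusions reach residual $\epsilon$ in $\cO(\epsilon^{-1})$ operator evaluations \cite{YR21,COZ24}. For nonlinear $g$ the KKT operator is not globally Lipschitz, so these results need a bound on the multipliers. They also spend an evaluation on every iteration.

For a different criterion, namely objective gap and constraint violation at most $\epsilon$, Zhang and Lan \cite{ZL22} showed that $\cO(\epsilon^{-1/2})$ evaluations and $\cO(\epsilon^{-1})$ matrix-vector products suffice when $\K=\R^m_+$, and that these orders are optimal. They linearize the constraints inside an accelerated method and apply gradient sliding \cite{Lan16}. Their adaptive variant assumes a bounded domain and loses a logarithmic factor in the number of products. A bound on the objective gap does not give the stationarity condition in \eqref{eq:kkt} at the same rate.

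Small gradients are obtained at the optimal rate by the accumulative regularization of Lan, Ouyang and Zhang \cite{LOZ23}, which builds on Allen-Zhu \cite{AZ18}. Ke, Mei and Zhang \cite{KMZ26} used this device for strongly convex--strongly concave minimax problems.

Deterministic lower bounds for linear equations and affine constraints are due to Nemirovsky \cite{Nem92} and Ouyang and Xu \cite{OX21}. Randomized matrix-vector lower bounds for linear systems appear in \cite{DEM26,Sha26}.

\subsection{Main contribution}

\begin{itemize}
\item We give a proximal I-AL method that finds an $\epsilon$-KKT solution of \eqref{eq:P} with $\cO(\epsilon^{-1/2})$ evaluations and $\cO(\epsilon^{-1})$ basic operations (Theorem~\ref{thm:free}). It needs only Assumption~\ref{ass} and no knowledge of any constant. Compared with \cite{LZ23,LuMei}, this halves the exponent for evaluations and removes the logarithm for basic operations. Compared with \cite{SGW26}, it halves the exponent for evaluations and admits nonlinear conic constraints and unbounded domains. The method also attains the orders of \cite{ZL22} for the criterion used there (Theorem~\ref{thm:gap}).

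\item We show that both counts are optimal among randomized algorithms, with separate tolerances for the two conditions in \eqref{eq:kkt} and separate primal and dual radii (Theorems~\ref{thm:upper} and~\ref{thm:lower}). In particular, $\Omega(\epsilon^{-1})$ proximal steps and $\Omega(\epsilon^{-1})$ projections are necessary even if $f$ and $g$ are known completely.

\item The method combines the linearization of \cite{ZL22} with a primal-dual form of the regularization of \cite{LOZ23}. The main additional ingredient is a correction of the multiplier by the weighted linearization error of $g$. It cancels the unknown optimal multiplier from the error term of the analysis. The result is a checkable line-search test that involves no radius and no bound on the multipliers.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:method} describes the method and states its complexity, and Section~\ref{sec:opt} states the matching upper and lower bounds. The proofs are collected in Section~\ref{sec:proof} and two appendices. Section~\ref{sec:conc} lists what remains open.

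\section{Notation and preliminaries}\label{sec:prelim}

Norms are Euclidean for vectors and spectral for matrices. Constants hidden in $\cO(\cdot)$ are absolute whenever the problem parameters are displayed. The blocks of $z\in\R^n\times\R^m$ are $z_x$ and $z_\lambda$, and $Z=\dom(P)\times\K^*$. Since $\Pi_{\K^*}(u)=u+\Pi_\K(-u)$, a projection onto $\K^*$ is one basic operation.

For $y\in\dom(P)$ and a differentiable map $\phi$, let $\phi_y(x)=\phi(y)+\nabla\phi(y)^T(x-y)$. Assumption~\ref{ass}(b) gives
\begin{equation}\label{eq:minor}
f_y(x)\le f(x),\qquad \ip{\lambda}{g_y(x)}\le\ip{\lambda}{g(x)}\qquad\forall (x,\lambda)\in Z.
\end{equation}
For $z=(x,\lambda)$ define $\M(z)=\partial P(x)\times\N_{\K^*}(\lambda)$ and
\[
G(z)=\big(\nabla f(x)+\nabla g(x)\lambda,\,-g(x)\big),\qquad
G_y(z)=\big(\nabla f(y)+\nabla g(y)\lambda,\,-g_y(x)\big).
\]
Let $\T=G+\M$ and $\T_y=G_y+\M$, both empty outside $Z$. The KKT pairs are the zeros of $\T$, and $\T_y$ is the corresponding operator for the problem linearized at $y$. Both are monotone, being saddle subdifferentials of convex-concave Lagrangians.

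\begin{defi}
A pair $z\in Z$ is an \emph{$(\epsilon_1,\epsilon_2)$-KKT solution} of \eqref{eq:P} if some $v\in\T(z)$ has $\|v_x\|\le\epsilon_1$ and $\|v_\lambda\|\le\epsilon_2$. For $\epsilon_1=\epsilon_2=\epsilon$ this is \eqref{eq:kkt}.
\end{defi}

The following facts go back to \cite{Roc76}.

\begin{prop}\label{prop}
Let $\sigma>0$ and $c\in\R^n\times\R^m$.
\begin{itemize}
\item[(i)] The operator $\T+\sigma(\cdot-c)$ has exactly one zero, which is given by \eqref{eq:pal} with $\rho=1/\sigma$. Likewise, $\T_y+\sigma(\cdot-c)$ has exactly one zero.
\item[(ii)] If $H$ is monotone, $0\in H(u^*)$ and $0\in H(u)+\sigma(u-c)$, then $\|u-c\|^2+\|u-u^*\|^2\le\|c-u^*\|^2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The objective in \eqref{eq:pal} is coercive. It is also closed, because its smooth part is continuous on $\dom(P)$ and bounded on bounded subsets of $\dom(P)$. So it has a minimizer. The first-order condition and the formula for $\lambda$ are the two blocks of $0\in\T(z)+\sigma(z-c)$. Uniqueness follows from strong monotonicity. The same argument applies to $f_y$ and $g_y$.

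(ii) Monotonicity gives $\ip{c-u}{u-u^*}\ge0$.
\end{proof}

\section{An accumulatively regularized I-AL method and its complexity}\label{sec:method}

The method approximates a sequence of proximal AL steps. From one step to the next the penalty parameter is halved, and the center moves halfway to the latest iterate. Each step is solved only until the distance bound to its exact solution has dropped by a factor of four. The method stops when a linearized step is found to be accurate.

\begin{algo}[An accumulatively regularized I-AL method]\label{alg:ar}\mbox{}
\begin{itemize}
\item[0.] Input $z^0=(x^0,\lambda^0)\in Z$ and $\rho>0$. Set $c^0=z^0$ and $s=0$.
\item[1.] Set $\sigma_s=2^s/\rho$ and $x^s=z^s_x$. Compute $(p,w)=\mathrm{Step}(x^s,z^s,1/\sigma_s,\sigma_s,c^s)$ and $\Delta=G(p)-G_{x^s}(p)$.
\item[2.] If $\|\Delta\|\le\sigma_s\|p-z^s\|/4$, output $p$ and $v=w+\Delta-\sigma_s(p-c^s)$, and stop.
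\item[3.] Set $z^{s+1}=\mathrm{Contract}(z^s,\sigma_s,c^s)$ and $c^{s+1}=(c^s+z^{s+1})/2$.
\item[4.] Increase $s$ by one and return to Step 1.
\end{itemize}
\end{algo}

The subroutine Contract is an accelerated method for the step \eqref{eq:pal} with $\rho=1/\sigma$. We call one pass through its Steps 1--3 a \emph{trial}.

\medskip\noindent Subroutine $\bar z=\textbf{Contract}(\hat z,\sigma,c)$
\begin{itemize}
\item[0.] Set $\bar z=z=p=\hat z$, $A=0$ and $\ell=\sigma$.
\item[1.] Let $a>0$ solve $\ell a^2=A+a$. Set $A^+=A+a$, $\tau=a/A^+$ and $y=(1-\tau)\bar z_x+\tau p_x$.
\item[2.] Compute $(p^+,w)=\mathrm{Step}(y,z,a,\sigma,c)$ and $\bar z^+=(1-\tau)\bar z+\tau p^+$. Set
\begin{equation}\label{eq:corr}
\delta_f=f(\bar z^+_x)-f_y(\bar z^+_x),\qquad \delta_g=g(\bar z^+_x)-g_y(\bar z^+_x),\qquad z^+=z-aw+(0,A^+\delta_g).
\end{equation}
\item[3.] If
\begin{equation}\label{eq:test}
2\|p^+-z^+\|^2+2A^+\big(\delta_f+\ip{p^+_\lambda}{\delta_g}\big)\le\|p-z\|^2+\|p^+-z\|^2,
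\end{equation}
\emph{accept} the trial and replace $(A,\bar z,z,p)$ by $(A^+,\bar z^+,z^+,p^+)$. Otherwise \emph{reject} it and double $\ell$.
\item[4.] If $A\ge8/\sigma$, return $\bar z$. Otherwise go to Step 1.
\end{itemize}

The subroutine Step takes an inexact proximal AL step for the regularized problem linearized at $y$. It returns $p\in Z$ and $w$ such that
\begin{equation}\label{eq:step}
w\in\T_y(p)+\sigma(p-c),\qquad \|aw+p-z\|\le\tfrac14\|p-z\|,
\end{equation}
and it needs no evaluation other than the one at $y$.

\medskip\noindent Subroutine $(p,w)=\textbf{Step}(y,z,a,\sigma,c)$
\begin{itemize}
\item[0.] Set $\kappa=1$.
\item[1.] Set $q=z$, $\beta=\kappa+1+a\sigma$ and $W=\begin{pmatrix}\kappa I&-a\nabla g(y)\\-a\nabla g(y)^T&\kappa I\end{pmatrix}$.
\item[2.] For $t=0,1,\dots,15\kappa-1$, compute $h=\kappa q+z+a\sigma c$,
\[
p_x=\prox_{aP/\beta}\Big(\frac{h_x-a\nabla f(y)-a\nabla g(y)q_\lambda}{\beta}\Big),\qquad
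p_\lambda=\Pi_{\K^*}\Big(\frac{h_\lambda+a\,g_y(2p_x-q_x)}{\beta}\Big),
\]
and $e=W(q-p)$. If $\|e\|\le\|p-z\|/4$, return $p$ and $w=(e+z-p)/a$. Otherwise replace $q$ by $(z+(t+1)p)/(t+2)$.
\item[3.] Double $\kappa$ and go to Step 1.
\end{itemize}

\begin{rem}
\begin{itemize}
\item[(a)] The point $z$ in Contract may leave $Z$, but $p$ and $\bar z$ do not. Hence all evaluations take place in $\dom(P)$.
\item[(b)] Both blocks of \eqref{eq:pal} are approximated together. The multiplier therefore need not satisfy the classical update formula exactly.
\item[(c)] Condition \eqref{eq:step} and the term $z-aw$ follow the hybrid proximal extragradient framework \cite{SS99,MS13}. Step is the Halpern-anchored form of the primal-dual iteration of \cite{CP11}, viewed as a proximal point method as in \cite{HY12}; this combination is known, see for example \cite{LY24}.
\end{itemize}
\end{rem}

To state the results, let $D>0$ be any number such that $\|z^0-z^*\|\le D$ for some KKT pair $z^*=(x^*,\lambda^*)$. Let $X=\{x\in\dom(P):\|x-x^0\|\le4D\}$. Let $\Lf$ and $\Lg$ be Lipschitz constants of $\nabla f$ and $\nabla g$ on $X$, let $L_g\ge\sup_X\|\nabla g\|$, and put
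\begin{equation}\label{eq:L}
L=\Lf+\Lg(\|\lambda^0\|+5D).
\end{equation}
These numbers are finite by Assumption~\ref{ass}(b), and the algorithms do not use them. The next three theorems are proved in Subsection~\ref{sec:pf-up}.

\begin{thm}\label{thm:ar}
For every $\rho>0$, Algorithm~\ref{alg:ar} stops, and its output satisfies
\[
v\in\T(p),\qquad \|v\|\le 6D/\rho,\qquad \|p-z^0\|\le2D .
\]
It uses $\cO(1+\sqrt{L\rho})$ evaluations and $\cO(1+\sqrt{L\rho}+L_g\rho)$ basic operations.
\end{thm}

Since the residual $v$ is computed explicitly, a suitable $\rho$ can be found by doubling.

\begin{algo}[A parameter-free I-AL method]\label{alg:free}\mbox{}
\begin{itemize}
\item[0.] Input $\epsilon>0$, $z^0\in Z$ and an arbitrary $\rho_0>0$. Set $k=0$.
\item[1.] Run Algorithm~\ref{alg:ar} with input $(z^0,2^k\rho_0)$ to obtain $(p,v)$.
\item[2.] If $\|v\|\le\epsilon$, output $p$ and stop. Otherwise increase $k$ by one and return to Step 1.
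\end{itemize}
\end{algo}

\begin{thm}\label{thm:free}
Let $\bar\rho=\max\{\rho_0,D/\epsilon\}$. Algorithm~\ref{alg:free} outputs an $\epsilon$-KKT solution of \eqref{eq:P} after
\[
\cO\Big(1+\log\frac{\bar\rho}{\rho_0}+\sqrt{L\bar\rho}\Big)\ \text{evaluations and}\ \
\cO\Big(1+\log\frac{\bar\rho}{\rho_0}+\sqrt{L\bar\rho}+L_g\bar\rho\Big)\ \text{basic operations.}
\]
\end{thm}

\begin{rem}
For $L>0$ we have $\log(\bar\rho/\rho_0)\le\log(1/(L\rho_0))+2\sqrt{L\bar\rho}$. Thus, apart from additive terms independent of $\epsilon$, the two counts are $\cO(\sqrt{LD/\epsilon})$ and $\cO(\sqrt{LD/\epsilon}+L_gD/\epsilon)$.
\end{rem}

The output is also nearly feasible and nearly optimal.

\begin{thm}\label{thm:gap}
The output $(x,\lambda)$ of Algorithm~\ref{alg:free} satisfies $\dist(g(x),-\K)\le\epsilon$ and $|F(x)-F^*|\le(\|\lambda^0\|+5D)\epsilon$.
\end{thm}

\section{Matching upper and lower complexity bounds}\label{sec:opt}

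Fix $\Lf,\Lg\ge0$ and $L_g,D_x,D_\lambda,\epsilon_1,\epsilon_2>0$. Let $\cP$ be the class of problems \eqref{eq:P}, in all dimensions, that satisfy Assumption~\ref{ass} and the following conditions:
\begin{itemize}
\item $0\in\dom(P)$, and some KKT pair has $\|x^*\|\le D_x$ and $\|\lambda^*\|\le D_\lambda$;
\item on $\dom(P)$, the maps $\nabla f$ and $\nabla g$ are Lipschitz with constants $\Lf$ and $\Lg$, and $\|\nabla g\|\le L_g$.
\end{itemize}
Define
\[
\Gamma=\max\Big\{\frac{D_x}{\epsilon_2},\frac{D_\lambda}{\epsilon_1}\Big\},\qquad
\mathcal E=1+\sqrt{\frac{\Lf D_x}{\epsilon_1}}+\sqrt{\Lg D_x\Gamma}.
\]
The two theorems of this section are proved in Subsection~\ref{sec:pf-opt}.

\begin{thm}\label{thm:upper}
Let $\theta=\Gamma\epsilon_1/D_x$. For a problem in $\cP$, replace $g$ by $\theta g$ and run Algorithm~\ref{alg:ar} with $z^0=0$ and $\rho=9D_x/\epsilon_1$. Then $(p_x,\theta p_\lambda)$ is an $(\epsilon_1,\epsilon_2)$-KKT solution of the original problem. It is found with $\cO(\mathcal E)$ evaluations and $\cO(\mathcal E+L_g\Gamma)$ basic operations.
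\end{thm}

For the lower bounds, an algorithm knows the dimensions and the parameters above. It learns about the problem only through evaluations and basic operations, and it may otherwise perform arbitrary randomized computations. We say that it \emph{solves} $\cP$ if, on each problem in $\cP$, it outputs an $(\epsilon_1,\epsilon_2)$-KKT solution with probability at least $2/3$. Let $N_{\rm ev}$, $N_{\rm mv}$, $N_{\rm prox}$ and $N_{\rm proj}$ be its worst-case numbers of evaluations, Jacobian-vector products, proximal steps and projections on $\cP$.

\begin{thm}\label{thm:lower}
Every algorithm that solves $\cP$ satisfies
\begin{itemize}
\item[(i)] $\displaystyle N_{\rm ev}\ge\frac1{128}\max\Big\{\sqrt{\Lf D_x/\epsilon_1},\ \min\big\{\sqrt{\Lg D_x\Gamma},\,L_g\Gamma\big\}\Big\}-2$;
\item[(ii)] $\displaystyle \min\{N_{\rm ev}+N_{\rm mv},\ N_{\rm prox},\ N_{\rm proj}\}\ge\frac{L_g\Gamma}{128}-2$.
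\end{itemize}
The bound (i) remains true if evaluations return the whole matrix $\nabla g(x)$. The bounds on $N_{\rm prox}$ and $N_{\rm proj}$ remain true if $f$ and $g$ are given to the algorithm in advance.
\end{thm}

The condition $\Lg D_x\le L_g^2\Gamma$ is equivalent to $\sqrt{\Lg D_x\Gamma}\le L_g\Gamma$. It always holds for affine $g$, and in general it holds once either tolerance is small enough. Theorems~\ref{thm:upper} and~\ref{thm:lower} thus give the following.

\begin{cor}\label{cor}
Suppose $\Lg D_x\le L_g^2\Gamma$. Up to absolute multiplicative and additive constants, solving $\cP$ requires exactly $\mathcal E$ evaluations, and exactly $\mathcal E+L_g\Gamma$ evaluations and basic operations in total. One deterministic algorithm attains both bounds.
\end{cor}

\begin{rem}
The lower bounds of order $\epsilon^{-1/2}$ for $N_{\rm ev}$ and $\epsilon^{-1}$ for $N_{\rm ev}+N_{\rm mv}$ also hold in the compact setting of \cite{LZ23}. Indeed, the arguments for instance (b) and for the first row of the table in Subsection~\ref{sec:pf-opt} use only the feasibility residual. They are unchanged if $P$ is the indicator function of the ball $\{\|x\|\le D_x\}$.
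\end{rem}

\section{Proof of the main results}\label{sec:proof}

We begin with the guarantees for the two subroutines. The first is proved in Appendix~\ref{app:step}.

\begin{lemma}\label{lem:step}
Let $y\in\dom(P)$ and $a,\sigma>0$, and let $z,c$ be arbitrary. Then $\mathrm{Step}(y,z,a,\sigma,c)$ returns $p\in Z$ and $w$ satisfying \eqref{eq:step} after $\cO(1+a\|\nabla g(y)\|)$ basic operations.
\end{lemma}

\begin{lemma}\label{lem:contract}
Let $\zd=(\xd,\ld)$ be the zero of $\T+\sigma(\cdot-c)$, and let $\hat z\in Z$. Suppose that $0<d\le D$ and
\begin{equation}\label{eq:hyp}
\|\hat z-\zd\|\le d,\qquad \|\zd-z^0\|+3d\le4D .
\end{equation}
Then $\mathrm{Contract}(\hat z,\sigma,c)$ has the following properties.
\begin{itemize}
\item[(i)] Every trial with $\ell\ge4L$ satisfies $\|p^+-\zd\|\le3d$ and is accepted.
\item[(ii)] It returns $\bar z\in Z$ with $\|\bar z-\zd\|\le d/4$.
\item[(iii)] It uses $\cO(1+\sqrt{L/\sigma})$ evaluations and $\cO(1+\sqrt{L/\sigma}+L_g/\sigma)$ basic operations.
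\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, every $(x,\lambda)\in Z$ within distance $3d$ of $\zd$ satisfies
\begin{equation}\label{eq:local}
x\in X,\qquad \Lf+\Lg\|\lambda\|\le L .
\end{equation}
Let $\phi=f+\ip{\ld}{g}$ and $V=\phi-\phi_{\xd}$. Then $V$ is convex and nonnegative on $\dom(P)$, $V(\xd)=0$, and $\nabla V$ is $L$-Lipschitz on $X$. We write $\bar x=\bar z_x$ and $\bar x^+=\bar z_x^+$, and we note that $A^+\tau^2=1/\ell$.

\smallskip\emph{Two inequalities for an arbitrary trial.}
The vectors $w-G_y(p^+)-\sigma(p^+-c)$ and $-G(\zd)-\sigma(\zd-c)$ belong to $\M(p^+)$ and $\M(\zd)$, respectively. Since $\M$ is monotone,
\[
\ip{w}{p^+-\zd}\ge\sigma\|p^+-\zd\|^2+\ip{G_y(p^+)-G(\zd)}{p^+-\zd}.
\]
Expanding the last term gives
\[
\ip{G_y(p^+)-G(\zd)}{p^+-\zd}=V_y(p_x^+)+\big[f(\xd)-f_y(\xd)\big]+\ip{p^+_\lambda}{g(\xd)-g_y(\xd)} .
\]
The last two terms are nonnegative by \eqref{eq:minor}. Hence
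\begin{equation}\label{eq:key1}
\ip{w}{p^+-\zd}\ge\sigma\|p^+-\zd\|^2+V_y(p^+_x).
\end{equation}
Next, $V_y$ is affine and $V_y\le V$ on $\dom(P)$. So for every $u$,
\begin{equation}\label{eq:key2}
aV_y(u)\ge A^+V_y\big((1-\tau)\bar x+\tau u\big)-AV(\bar x).
\end{equation}

\smallskip\emph{A decreasing potential.}
Take $u=p_x^+$ in \eqref{eq:key2} and combine it with \eqref{eq:key1}. By \eqref{eq:corr},
\[
V_y(\bar x^+)=V(\bar x^+)-\delta_f-\ip{\ld}{\delta_g},\qquad aw=z-z^++(0,A^+\delta_g).
\]
The two terms containing $\ip{\ld}{\delta_g}$ cancel, and we obtain
\[
A^+V(\bar x^+)-AV(\bar x)+a\sigma\|p^+-\zd\|^2\le\ip{z-z^+}{p^+-\zd}+A^+\big(\delta_f+\ip{p_\lambda^+}{\delta_g}\big).
\]
Moreover,
\[
2\ip{z-z^+}{p^+-\zd}=\|z-\zd\|^2-\|z^+-\zd\|^2+\|p^+-z^+\|^2-\|p^+-z\|^2 .
\]
Define $E=2AV(\bar x)+\|z-\zd\|^2+\|z-p\|^2$, and let $E^+$ be the same expression in the new variables. The last two displays and \eqref{eq:test} show that every accepted trial satisfies
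\begin{equation}\label{eq:pot}
E^++2a\sigma\|p^+-\zd\|^2\le E .
\end{equation}
Initially $E\le d^2$, so $E\le d^2$ throughout. The point $\bar z$ equals $\hat z$ at first, and afterwards it is the $a$-weighted average of the accepted points $p^+$. Therefore, at the start of every trial,
\begin{equation}\label{eq:bdd}
\|z-\zd\|\le d,\qquad AV(\bar x)\le d^2/2,\qquad \|p-\zd\|\le\sqrt2\,d,\qquad\|\bar z-\zd\|\le\sqrt2\,d .
\end{equation}
In particular, $y\in X$ in every trial.

\smallskip\emph{Proof of (i).}
Let $\ell\ge4L$, and suppose that $R=\|p^+-\zd\|>3d$. Put $t=3d/R$, $u=\xd+t(p_x^+-\xd)$ and $x'=(1-\tau)\bar x+\tau u$. Then $x'\in\dom(P)$ lies within $3d$ of $\xd$, so $x'\in X$. Also
\[
\|x'-y\|^2=\tau^2\|u-p_x\|^2\le(3+\sqrt2)^2\tau^2d^2\le20\tau^2d^2 .
\]
Hence $V_y(x')\ge V(x')-\frac L2\|x'-y\|^2\ge-10L\tau^2d^2$. By \eqref{eq:key2} and \eqref{eq:bdd},
\[
aV_y(u)\ge-10Ld^2/\ell-d^2/2\ge-3d^2 .
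\]
Since $V_y(\xd)\le0$, we have $V_y(u)\le tV_y(p_x^+)$. Thus \eqref{eq:key1} gives $\ip{aw}{p^+-\zd}\ge-3d^2/t=-dR$. On the other hand, \eqref{eq:step} and $\|z-\zd\|\le d$ give
\[
\ip{aw}{p^+-\zd}\le dR-R^2+\tfrac14(R+d)R=\tfrac14(5d-3R)R<-dR .
\]
This contradiction shows that $R\le3d$.

Now \eqref{eq:local} applies to $p^+$, and $\bar x^+\in X$. Let $\nu\ge0$ be such that $\nu^2$ is the right side of \eqref{eq:test}, and let $\zeta=\|p^+-p\|$. Then $\zeta\le\sqrt2\,\nu$. Also $\zeta\le(3+\sqrt2)d\le5D$, so $\Lg\zeta\le L$. As $\|\bar x^+-y\|\le\tau\zeta$, we get
\[
2A^+\big(\delta_f+\ip{p_\lambda^+}{\delta_g}\big)\le\frac{L\zeta^2}{\ell}\le\frac{\nu^2}2,\qquad
A^+\|\delta_g\|\le\frac{\Lg\zeta^2}{2\ell}\le\frac\zeta8\le\frac\nu4 .
\]
Finally, $\|p^+-z^+\|\le\|aw+p^+-z\|+A^+\|\delta_g\|\le\nu/2$. Hence \eqref{eq:test} holds.

\smallskip\emph{Proof of (ii) and (iii).}
By (i), $\ell$ never exceeds $\bar\ell=\max\{\sigma,8L\}$. So at most $\log_2(\bar\ell/\sigma)$ trials are rejected. An accepted trial increases $\sqrt A$ by at least $a/(2\sqrt{A^+})=1/(2\sqrt\ell)$. So at most $1+2\sqrt{8\bar\ell/\sigma}$ trials are accepted. Each trial uses two evaluations, which proves the first bound in (iii).

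Summing \eqref{eq:pot} and using Jensen's inequality gives $2\sigma A\|\bar z-\zd\|^2\le d^2$. With $A\ge8/\sigma$, this proves (ii).

At the start of any trial we have $A<8/\sigma$ and $\ell\ge\sigma$, so $a\le1/\ell+\sqrt{A/\ell}\le4/\sqrt{\ell\sigma}$. The values of $a$ in the accepted trials therefore sum to at most $12/\sigma$. Each value $\ell=2^j\sigma$ is rejected at most once, so the values of $a$ in the rejected trials sum to at most $\sum_{j\ge0}4\cdot2^{-j/2}/\sigma\le14/\sigma$. Since $y\in X$, Lemma~\ref{lem:step} now gives the second bound in (iii).
\end{proof}

\subsection{Proof of the main results in Section~\ref{sec:method}}\label{sec:pf-up}

\begin{proof}[Proof of Theorem~\ref{thm:ar}]
Let $\T^s=\T+\sigma_s(\cdot-c^s)$, and let $\zd_s$ be its zero. Put $d_s=4^{-s}D$ and $v^s=\sigma_s(c^s-\zd_s)$. We claim that, for every $s$ reached by the algorithm,
\begin{equation}\label{eq:ind}
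\|z^s-\zd_s\|\le d_s,\qquad \|\zd_s-z^0\|\le\frac{4D-d_s}3,\qquad \|v^s\|\le(2-2^{-s})\frac D\rho .
\end{equation}
For $s=0$ this follows from Proposition~\ref{prop}(ii) with $H=\T$ and $u^*=z^*$.

Suppose that \eqref{eq:ind} holds for $s$. Then \eqref{eq:hyp} holds with $\hat z=z^s$ and $d=d_s$, so Lemma~\ref{lem:contract} gives $\|z^{s+1}-\zd_s\|\le d_{s+1}$. The update of the center means that $\T^{s+1}=\T^s+\sigma_s(\cdot-z^{s+1})$. Hence Proposition~\ref{prop}(ii) with $H=\T^s$ gives
\[
\|z^{s+1}-\zd_{s+1}\|\le d_{s+1},\qquad\|\zd_{s+1}-\zd_s\|\le d_{s+1}.
\]
These imply the first two bounds in \eqref{eq:ind} for $s+1$. The third follows from
\[
v^{s+1}=v^s+\sigma_s(\zd_s-\zd_{s+1})+\sigma_s(z^{s+1}-\zd_{s+1}),\qquad 2\sigma_sd_{s+1}=2^{-s-1}D/\rho .
\]

We next examine the output. Suppose that the algorithm stops at stage $s$. By \eqref{eq:step} and the test in Step 2, the vector $w'=w+\Delta$ lies in $\T^s(p)$ and satisfies
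\[
\|w'/\sigma_s+p-z^s\|\le\tfrac12\|p-z^s\| .
\]
In particular, $v=w'-\sigma_s(p-c^s)\in\T(p)$. Let $R=\|p-\zd_s\|$. Since $\T^s$ is $\sigma_s$-strongly monotone,
\[
R^2\le\ip{w'/\sigma_s}{p-\zd_s}\le d_sR-R^2+\tfrac12(R+d_s)R ,
\]
so $R\le d_s$. It follows that $\|p-z^0\|\le(4D+2d_s)/3\le2D$ and $\|w'\|\le\frac32\sigma_s\|p-z^s\|\le3\sigma_sd_s$. From $v=w'-\sigma_s(p-\zd_s)+v^s$ we get
\[
\|v\|\le4\sigma_sd_s+2D/\rho\le6D/\rho .
\]

We now show that the algorithm stops at any stage with $\sigma_s\ge5L$. The first trial of $\mathrm{Contract}(z^s,\sigma_s,c^s)$ has $\ell=\sigma_s$, $a=1/\sigma_s$ and $y=x^s$. So it calls Step with the same arguments as Step 1 of Algorithm~\ref{alg:ar}. By Lemma~\ref{lem:contract}(i), $\|p-\zd_s\|\le3d_s$. Hence \eqref{eq:local} applies to $p$ and $z^s$, and $\|p-z^s\|\le4D$. Consequently
\[
\|\Delta_x\|\le(\Lf+\Lg\|p_\lambda\|)\|p-z^s\|\le L\|p-z^s\|,\qquad
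\|\Delta_\lambda\|\le\tfrac12\Lg\|p-z^s\|^2\le\tfrac12L\|p-z^s\| .
\]
Thus $\|\Delta\|\le\frac54L\|p-z^s\|$, and the test in Step 2 is passed.

Every stage but the last therefore has $\sigma_s<5L$. By Lemmas~\ref{lem:step} and~\ref{lem:contract}, such a stage costs $\cO(\sqrt{L/\sigma_s})$ evaluations and $\cO(\sqrt{L/\sigma_s}+L_g/\sigma_s)$ basic operations. The last stage costs two evaluations and $\cO(1+L_g\rho)$ basic operations. Since $\sigma_s=2^s/\rho$, summing the geometric series completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Theorem~\ref{thm:ar}, $v\in\T(p)$ in every run, so the output is an $\epsilon$-KKT solution. The algorithm stops as soon as $2^k\rho_0\ge6D/\epsilon$, if not earlier. Hence every $k$ that occurs has $2^k\rho_0\le12\bar\rho$. Summing the bounds of Theorem~\ref{thm:ar} over these $k$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
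The vector $g(x)+v_\lambda$ belongs to $\N_{\K^*}(\lambda)=\{u\in-\K:\ip{\lambda}{u}=0\}$. So $\dist(g(x),-\K)\le\epsilon$ and $\ip{\lambda}{g(x)}=-\ip{\lambda}{v_\lambda}$. Since $v_x$ is a subgradient of $F+\ip{\lambda}{g}$ at $x$, and $\|(x,\lambda)-z^0\|\le2D$,
\[
F(x)-F^*\le\ip{v_x}{x-x^*}+\ip{\lambda}{g(x^*)}+\ip{\lambda}{v_\lambda}\le3D\epsilon+(\|\lambda^0\|+2D)\epsilon .
\]
Also, $x^*$ minimizes $F+\ip{\lambda^*}{g}$ with value $F^*$. Hence $F^*-F(x)\le\ip{\lambda^*}{g(x)}\le\|\lambda^*\|\epsilon\le(\|\lambda^0\|+D)\epsilon$.
\end{proof}

\subsection{Proof of the main results in Section~\ref{sec:opt}}\label{sec:pf-opt}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $\theta=\max\{\epsilon_1/\epsilon_2,D_\lambda/D_x\}$. The scaled problem has the KKT pair $(x^*,\lambda^*/\theta)$, so Theorem~\ref{thm:ar} applies to it with $D=\sqrt2D_x$. This gives $\|v\|\le6\sqrt2\,\epsilon_1/9\le\epsilon_1$. The vector $(v_x,v_\lambda/\theta)$ belongs to $\T(p_x,\theta p_\lambda)$ for the original problem, and $\epsilon_1/\theta\le\epsilon_2$.

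The constants of $\theta g$ are $\theta\Lg$ and $\theta L_g$. The stated costs therefore follow from
\[
L\rho=(\Lf+5\sqrt2\,\theta\Lg D_x)\frac{9D_x}{\epsilon_1}=\cO\Big(\frac{\Lf D_x}{\epsilon_1}+\Lg D_x\Gamma\Big),\qquad \theta L_g\rho=9L_g\Gamma .\qedhere
\]
\end{proof}

All our lower bounds come from one random linear system. Let $k\ge4$ be even, let $r>0$, and let $e_1$ be the first unit vector of $\R^k$. For an orthogonal $k\times k$ matrix $Q$ put
\[
B=\frac{I-Q}2,\qquad b=\frac{r}{4\sqrt k}\,e_1,\qquad \gamma=\frac r{16k}.
\]
Note that $\|B\|\le1$. Call $Q$ \emph{good} if the least singular value of $B$ is at least $1/(4k)$ and $\|B^{-1}b\|\le r$. The next lemma is proved in Appendix~\ref{app:haar}.

\begin{lemma}\label{lem:haar}
Consider a randomized procedure that makes at most $k-2$ adaptively chosen products of $Q$ or $Q^T$ with a vector and then outputs $u\in\R^k$. There is a good $Q$ for which $\|Bu-b\|\le\gamma$ holds with probability at most $1/2$.
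\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N$ be the count to be bounded. We may assume that it is finite, and we set $k=2N+4$. We construct families of problems indexed by $Q$, each with a designated block $u\in\R^k$ of $(x,\lambda)$. Each family has three properties:
\begin{itemize}
\item the problem belongs to $\cP$ when $Q$ is good;
\item each call counted by $N$ can be answered with at most two products by $Q$ or $Q^T$;
\item all other calls can be answered with no further products.
\end{itemize}
Run the algorithm on such a family. If it exceeds $N$ counted calls or does not halt, define its output to be $0$. This gives a procedure to which Lemma~\ref{lem:haar} applies. Since $2/3>1/2$, we conclude that
\begin{equation}\label{eq:exists}
\text{for some good $Q$, the problem has an $(\epsilon_1,\epsilon_2)$-KKT solution with }\|Bu-b\|>\gamma .
\end{equation}
It suffices to deduce from \eqref{eq:exists} that $64k$ is at least the quantity divided by $128$ in the theorem. Write $u^*=B^{-1}b$.

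\smallskip(i) Take $r=D_x$ and $P=0$, and consider the Huber function
\[
h(u)=\min_{\xi\in\R^k}\Big\{\tfrac12\|Bu-b-\xi\|^2+\gamma\|\xi\|\Big\}.
\]
It is convex and nonnegative, with $h(u^*)=0$. Its gradient is $\nabla h(u)=B^T\Pi(Bu-b)$, where $\Pi$ projects onto the ball of radius $\gamma$ about $0$. So $\nabla h$ is $1$-Lipschitz, $\|\nabla h\|\le\gamma$, and two products suffice to compute $h$ and $\nabla h$. If $Q$ is good and $\|Bu-b\|>\gamma$, then
\[
h(u)\ge\gamma^2/2,\qquad\|\nabla h(u)\|\ge\gamma/(4k).
\]
Let $\alpha=\min\{\Lg,L_g/(2\gamma)\}$. We use three families. In each of them $m=1$, so an evaluation may return all of $\nabla g(x)$.

\smallskip(a) Let $x=u$, $f=\Lf h$, $g=0$ and $\K=\{0\}$. A KKT pair is $(u^*,0)$. By \eqref{eq:exists}, $\epsilon_1\ge\Lf\gamma/(4k)$. That is, $8k\ge\sqrt{\Lf D_x/\epsilon_1}$.

\smallskip(b) Suppose $\Gamma=D_x/\epsilon_2$. Let $x=u$, $f=0$, $g=\alpha h$ and $\K=\R_+$. A KKT pair is $(u^*,0)$. Since $\N_{\K^*}(\lambda)\subseteq(-\infty,0]$, \eqref{eq:exists} gives
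\[
\epsilon_2\ge\frac{\alpha\gamma^2}2=\min\Big\{\frac{\Lg D_x^2}{512k^2},\frac{L_gD_x}{64k}\Big\}.
\]
Hence $64k\ge\min\{\sqrt{\Lg D_x\Gamma},L_g\Gamma\}$.

\smallskip(c) Suppose $\Gamma=D_\lambda/\epsilon_1$. We may assume that $L_g\Gamma>4$, since otherwise $64k\ge L_g\Gamma$. Let $x=(u,t)$ with $t\in\R$, and let
\[
f=D_\lambda L_gt/2,\qquad g=\alpha h(u)-L_gt/2,\qquad \K=\R_+ .
\]
A KKT pair is $((u^*,0),D_\lambda)$. Approximate stationarity in $t$ gives $\lambda\ge D_\lambda-2\epsilon_1/L_g\ge D_\lambda/2$. Approximate stationarity in $u$ and \eqref{eq:exists} then give
\[
\epsilon_1\ge\frac{D_\lambda\alpha\gamma}{8k}=\min\Big\{\frac{\Lg D_xD_\lambda}{128k^2},\frac{L_gD_\lambda}{16k}\Big\}.
\]
Again $64k\ge\min\{\sqrt{\Lg D_x\Gamma},L_g\Gamma\}$. This proves (i).

\smallskip(ii) Consider the subspaces $S=\{(u,Qu):u\in\R^k\}$ and $S'=\{(u,Q^Tu):u\in\R^k\}$, with indicator functions $\iota_S$ and $\iota_{S'}$. A projection onto $S$, $S'$ or $S^\perp$ costs two products, and
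\[
\dist\big((v_1,v_2),S\big)=\|v_2-Qv_1\|/\sqrt2,\qquad \dist\big((v_1,v_2),S'^{\perp}\big)=\|v_1+Qv_2\|/\sqrt2 .
\]
We use the following affine problems, in which $x_1,x_2,\lambda_1\in\R^k$ denote blocks of $x$ and $\lambda$.
\[
\begin{array}{l|c|c|c|c|c|c}
N & f/L_g & g/L_g & P & \K & u & \text{KKT pair}\\ \hline
N_{\rm ev}+N_{\rm mv} & 0 & Bx-b & 0 & \{0\} & x & (u^*,0)\\
N_{\rm prox} & 0 & (x_1-x_2)/2-b & \iota_S & \{0\} & x_1 & ((u^*,Qu^*),0)\\
N_{\rm proj} & 0 & (x/2,\ x/2-b) & 0 & S & x & (u^*,0)\\ \hline
N_{\rm ev}+N_{\rm mv} & -\ip bx & B^Tx & 0 & \{0\} & \lambda & (0,u^*)\\
N_{\rm prox} & -\ip b{x_1} & (x_1-x_2)/2 & \iota_{S'} & \{0\} & \lambda & (0,u^*)\\
N_{\rm proj} & -\ip bx & (x/2,\ -x/2) & 0 & S^\perp & \lambda_1 & (0,(u^*,Qu^*))
\end{array}
\]
If $\Gamma=D_x/\epsilon_2$, use the upper three rows with $r=D_x/2$. For $(x,\lambda)\in Z$, the second distance in \eqref{eq:kkt} then equals $L_g\|Bu-b\|$ times $1$, $1$ and $1/\sqrt2$, respectively. If $\Gamma=D_\lambda/\epsilon_1$, use the lower three rows with $r=D_\lambda/2$. For $(x,\lambda)\in Z$, the first distance in \eqref{eq:kkt} then equals $L_g\|Bu-b\|$ times $1$, $1/\sqrt2$ and $1$, respectively.

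In all cases \eqref{eq:exists} shows that the relevant tolerance is at least $L_gr/(16\sqrt2\,k)$. Hence $64k\ge L_g\Gamma$. In the rows for $N_{\rm prox}$ and $N_{\rm proj}$, the functions $f$ and $g$ do not depend on $Q$, so they may be disclosed in advance.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorems~\ref{thm:free} and~\ref{thm:lower} settle the order of complexity of finding an $\epsilon$-KKT solution of \eqref{eq:P}, without a compactness assumption. Three finer questions are not answered here. First, Theorem~\ref{thm:upper} uses the radii $D_x$ and $D_\lambda$, whereas the parameter-free Theorem~\ref{thm:free} is stated in terms of their joint size. Second, our bounds do not match in the low-accuracy range $\Lg D_x>L_g^2\Gamma$. Third, we count the evaluations of $f$ and $g$ together. The practical performance of the method also remains to be tested.

\appendix

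\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

We use the following result of Lieder \cite{Lie21}. Let $\mathcal S$ be a nonexpansive map on a Hilbert space with a fixed point $q^*$, and let $q^{t+1}=(q^0+(t+1)\mathcal S(q^t))/(t+2)$. Then
\begin{equation}\label{eq:halpern}
\|q^t-\mathcal S(q^t)\|\le\frac{2\|q^0-q^*\|}{t+1}\qquad\forall t\ge0 .
\end{equation}

Let $H(p)=a(\T_y(p)+\sigma(p-c))+p-z$. This operator is $1$-strongly monotone, and it has a zero $p^*$ by Proposition~\ref{prop}(i). The optimality conditions for the proximal step and the projection in Step 2 read
\begin{align*}
e_x+z_x-p_x&\in a\big[\nabla f(y)+\nabla g(y)p_\lambda+\partial P(p_x)+\sigma(p_x-c_x)\big],\\
e_\lambda+z_\lambda-p_\lambda&\in a\big[-g_y(p_x)+\N_{\K^*}(p_\lambda)+\sigma(p_\lambda-c_\lambda)\big].
\end{align*}
That is, $e=W(q-p)\in H(p)$, whatever the value of $\kappa$. Hence any returned pair satisfies \eqref{eq:step}.

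Suppose now that $\kappa\ge2a\|\nabla g(y)\|$. Then the eigenvalues of $W$ lie in $[\kappa/2,3\kappa/2]$. Let $\mathcal S$ be the map $q\mapsto p$ of Step 2. Since $W(q-\mathcal S(q))\in H(\mathcal S(q))$ and $H$ is monotone, $\mathcal S$ fixes $p^*$ and is nonexpansive in the norm $\|u\|_W=\ip{u}{Wu}^{1/2}$. If the loop reaches $t=15\kappa-1$, then \eqref{eq:halpern} with $q^0=z$ gives
\[
\|e\|\le\sqrt{\frac{3\kappa}2}\,\|q-p\|_W\le\frac{3\kappa\|z-p^*\|}{15\kappa}\le\frac{\|z-p\|+\|e\|}5 .
\]
The last step uses $\|p-p^*\|\le\|e\|$, which follows from strong monotonicity. Thus $\|e\|\le\|p-z\|/4$, and the subroutine returns.

The final value of $\kappa$ is therefore at most $\max\{1,4a\|\nabla g(y)\|\}$. In total there are at most $30+120a\|\nabla g(y)\|$ iterations. Each uses one proximal step, one projection and four products. \qed

\section{Proof of Lemma~\ref{lem:haar}}\label{app:haar}

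The proof rests on the fact that a few products reveal nothing about $\det Q$. Conditioning a Haar matrix on past queries is a standard device; see \cite{DEM26,Sha26}. The hardness of detecting $\det Q$ has been used for quantum lower bounds in \cite{Aug26,Zha26}.

Let $Q$ be Haar distributed on $O(k)$, independently of the random bits of the procedure. Append one more product, $Qu$. Then the event $\mathcal A=\{\|Bu-b\|\le\gamma\}$ is determined by the transcript, which consists of the random bits and at most $k-1$ products.

\smallskip\emph{The determinant is independent of the transcript.}
Each product reveals a pair $(\xi,Q\xi)$; for a product $Q^T\xi'$, this pair is $(Q^T\xi',\xi')$. Let $Y$ be the span of the first components revealed so far. Given the transcript so far, we claim that $Q=Q_0U$, where $Q_0$ is a fixed orthogonal matrix and $U$ is Haar distributed on the group of orthogonal matrices that fix $Y$ pointwise. This follows by induction. The next product reveals $U\xi$ or $U^T\xi$ for a known vector $\xi$, and conditioning a Haar matrix on this value makes it uniform on the corresponding coset of the stabilizer.

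At the end, $\dim Y\le k-1$, so $\det U$ is a uniform sign. Therefore
\begin{equation}\label{eq:indep}
\Pr(\mathcal A\mid\det Q=1)=\Pr(\mathcal A\mid\det Q=-1).
\end{equation}

\smallskip\emph{The case $\det Q=-1$.}
Since $k$ is even, $\det(I-Q)=\det Q\,\det(Q^T-I)=-\det(I-Q)$, so $B$ is singular. Let $\xi$ be a uniformly random unit vector in $\ker B^T$. The law of $Q$ is invariant under conjugation, so $\xi$ is uniform on the unit sphere of $\R^k$. For every $u$ we have $\|Bu-b\|\ge|\ip{\xi}{b}|$. Hence $\mathcal A$ implies $|\xi_1|\le1/(4\sqrt k)$. The density of $\xi_1$ is at most $\sqrt k/2$. So both sides of \eqref{eq:indep} are at most $1/4$.

\smallskip\emph{The case $\det Q=1$.}
The eigenvalues of $Q$ are $e^{\pm i\omega_j}$, with $\omega_1,\dots,\omega_{k/2}\in[0,\pi]$. By Weyl's integration formula (see \cite[Chapter 3]{Mec19}), the expected number of these angles in a Borel set $J\subseteq[0,\pi]$ is
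\[
\frac1\pi\int_J\Big(1+2\sum_{j=1}^{k/2-1}\cos^2(j\omega)\Big)d\omega ,
\]
and the integrand is at most $k$. The singular values of $B$ are the numbers $\sin(\omega_j/2)$, each taken twice.

Let $t=\pi/(4k)$, and let $\mathcal C$ be the event that all $\omega_j\ge t$. Then $\mathcal C$ has probability at least $3/4$. On $\mathcal C$, all singular values of $B$ are at least $t/\pi=1/(4k)$. By invariance under conjugation,
\[
\mathbb E\big[\|B^{-1}b\|^2\mathbf 1_{\mathcal C}\big]
=\frac{\|b\|^2}k\,\mathbb E\Big[\mathbf 1_{\mathcal C}\sum_j\frac2{\sin^2(\omega_j/2)}\Big]
\le\frac{\|b\|^2}\pi\int_t^\pi\frac{2\,d\omega}{\sin^2(\omega/2)}
\le\frac{8\|b\|^2}{\pi t}=\frac{2r^2}{\pi^2}\le\frac{r^2}4 .
\]
By Markov's inequality, $Q$ is good with probability at least $3/4-1/4=1/2$.

\smallskip
Given $\det Q=1$, the event $\mathcal A$ thus has probability at most $1/4$, and $Q$ is good with probability at least $1/2$. Conditioned further on $Q$ being good, $\mathcal A$ has probability at most $1/2$. The same bound must then hold for at least one good $Q$. \qed

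\end{document}
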